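\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ao}{\mathcal{A}_{\rm orbit}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Effective dimension of regular eigenstates at arbitrary kicking strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Wannier basis of $N$ Planck cells, the regular eigenstates of the quantum
kicked rotor were found numerically to have an area of order $N^{1/2}$, that is,
effective dimension one. We prove the following for every kicking strength $K$
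and every eigenbasis. The fraction of eigenstates with effective dimension at
most one is at least the fraction of phase space filled by
Kolmogorov-Arnold-Moser (KAM) circles. The regular part of an eigenstate has
dimension exactly one, and an eigenstate of larger dimension has a power-law
small regular part. Almost all Planck cells on KAM circles have length and
long-time area $N^{1/2+o(1)}$. No parameter needs to be small or generic, because
we bound the degeneracy of regular quasi-energies by an arithmetic argument. For
almost every $K\in(0,4)$ we also show that a positive fraction of the eigenstates
have area $N^{1/2}$ up to logarithms.
\end{abstract}
\maketitle

\section{Introduction}

In a typical classical Hamiltonian system, invariant tori coexist with chaotic
orbits. By the KAM theorem the tori fill a set of positive measure near an
integrable limit or a nondegenerate stable orbit~\cite{Moser,Poschel,Lazutkin}.
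The eigenstates of the quantized system are expected to divide accordingly into a
regular and an irregular class~\cite{Percival,Berry}. Yin, Chen and Wu~\cite{YCW}
turned this division into a scaling law for the quantum kicked rotor (QKR). They
defined the area of an eigenstate as its participation number in a Wannier basis
of $N$ Planck cells~\cite{HanWu,Jiang}. Their computations gave areas of order
$N^{1/2}$ for regular states and $N$ for chaotic ones, that is, effective
dimensions one and two. They also observed that the length of a cell, its
participation number in the eigenbasis, follows the area that it explores at long
times.

Later studies of the division and of such scaling laws rest on numerics or
semiclassical heuristics~\cite{WangRobnik,Dicke,YanWu}. On the rigorous side, KAM
tori carry very accurate quasimodes~\cite{CdV,Lazutkin,Popov}. However, a
quasimode need not resemble any eigenstate~\cite{Arnold}, since many levels may
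nearly coincide. The established remedy is to vary a parameter~\cite{Hassell}. In
this way Gomes and Hassell showed that, for almost every small perturbation in a
nondegenerate family, some sequences of eigenfunctions have positive mass on KAM
tori~\cite{Gomes,GomesHassell}; see Refs.~\cite{YuanLi,LiZworski} for later
developments and Ref.~\cite{MarklofOKeefe} for maps with divided phase space. To
our knowledge, no earlier theorem gives the area of QKR eigenstates or the length
of a cell at a prescribed $K\neq0$.

In this work we prove scaling laws for the regular region that hold at every $K$
(Theorem~\ref{t1}). They cover the value $K=2$ and the Planck constants used in
Ref.~\cite{YCW}. We also obtain an inequality that was not visible in the
numerics: the area of each eigenstate bounds its weight on the regular region.
The new ingredient is Lemma~\ref{ldeg}, which bounds the degeneracy of
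Bohr-Sommerfeld quasi-energies assuming only smoothness and twist. We then turn
to generic $K$, where a positive fraction of the eigenstates have dimension
exactly one (Theorem~\ref{t2}). We do not prove that chaotic eigenstates have
dimension two.

\section{QKR model and quantum phase space}

\subsection{QKR model}

We take the resonant Planck constant $h=2\pi/N$, with $N=L^2$ and $L$ even. Let
$\T=\mathbb R/2\pi\Z$. The Floquet operator on $L^2(\T)$ is
\begin{equation}
U=e^{-i\hat p^2/2h}\,e^{-iK\cos\hat x/h},\qquad \hat p|n\rangle=hn|n\rangle .
\end{equation}
It commutes with the shift $n\to n+N$. It therefore induces a unitary matrix $V$
on the $N$-dimensional space of sequences with $\psi(n+N)=e^{-i\theta}\psi(n)$.
The map $(\Sigma\psi)(n)=\sum_l e^{il\theta}\psi(n+lN)$ intertwines $U$ and $V$.
The classical limit is the standard map of $\T^2$,
\begin{equation}
T(x,p)=(x+p+K\sin x,\;p+K\sin x).
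\end{equation}
We write $|\cdot|$ for the area on $\T^2$ normalized to one, and $\|t\|_\Z$ for
the distance from $t$ to the integers. Positive constants $c,C$ do not depend on
$N$. A quantity is $O(N^{-\infty})$ if it is smaller than every power of $1/N$.

\subsection{Area, length and effective dimension}

The Wannier basis of Refs.~\cite{Jiang,YCW} consists of the vectors
\begin{equation}
|w\rangle=L^{-1/2}\sum_{n=1}^{L}e^{-2\pi i\mathcal Xn/L}|n+\mathcal PL\rangle,
\qquad 0\le\mathcal X,\mathcal P<L .
\end{equation}
We identify $w$ with the square cell of side $2\pi/L$ at
$z_w=(x_w,p_w)=2\pi(\mathcal X,\mathcal P)/L$. Let $\|\psi\|_s$ be the $\ell^s$
norm of the coefficients $\ip{w}{\psi}$, and let $\|\psi\|=\|\psi\|_2$. The area
of a nonzero vector is $\cA(\psi)=\|\psi\|^4/\|\psi\|_4^4$. Sort an orthonormal
eigenbasis $\{\psi_j\}$ by increasing area. The effective dimension at label
$\ell\in(0,1)$ is
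\begin{equation}
D_{\rm eff}(\ell)=\limsup_{N\to\infty}
\frac{2\ln\cA(\psi_{\lceil\ell N\rceil})}{\ln N}.
\end{equation}

Put $P_{wj}=|\ip{w}{\psi_j}|^2$ and $Q=PP^{\mathsf T}$. The length and the
long-time area of a cell are given by
\begin{equation}\label{defL}
\cL(w)^{-1}=Q_{ww},\qquad
\Ao(w)^{-1}=2\sum_{w'}Q_{ww'}^2-\sum_{w',j}P_{wj}^2P_{w'j}^2 .
\end{equation}
The second formula is the diagonal-ensemble value used in Ref.~\cite{YCW}, and we
adopt it as the definition. It equals the corresponding time average if the
quasi-energy differences are nondegenerate. The subtracted term is at most
$\sum_{w'}Q_{ww'}^2$. Since $P$ is doubly stochastic, $0\le Q\le1$ as an
operator. Hence every cell satisfies
\begin{equation}\label{sandwich}
\tfrac12\cL(w)\le\Ao(w)\le\Big(\sum_{w'}Q_{ww'}^2\Big)^{-1}.
\end{equation}

We will pass through coherent states $|z\rangle=\Sigma g_z$, where $z=(x,p)$ and
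$g_z(n)=(h/\pi)^{1/4}e^{-(hn-p)^2/2h-inx}$. They satisfy
$\int_{\T^2}|z\rangle\langle z|\,d\nu=1$ with $d\nu=dx\,dp/2\pi h$, a measure of
total mass $N$. Summation by parts in $n$ gives
\begin{equation}
|\ip{w}{z}|\le\frac{Ce^{-cL^2|p-p_w|^2}}{1+L|x-x_w|},
\end{equation}
with distances taken on $\T$. It follows that
\begin{equation}\label{schur}
\int|\ip{w}{z}|\,d\nu\le C\ln N,\qquad
\sum_w|\ip{w}{z}|\le C\ln N,\qquad
\int_{|z-z_w|>r}|\ip{w}{z}|^2d\nu\le\frac{C}{Lr}.
\end{equation}
By Schur's test, $\|\psi\|_s$ and the $L^s(\nu)$ norm of $\ip{z}{\psi}$ agree
within a factor $C\ln N$, for $1\le s\le\infty$. In particular the Wannier basis
and the Husimi function give the same $D_{\rm eff}$.

\subsection{KAM sets and their quasimodes}

A \emph{KAM family} of period $q$ consists of a smooth symplectic embedding
$\chi:\T\times J\to\T^2$, with $J$ an open interval, a compact set $E\subset J$
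without isolated points, and a smooth function $\omega$ on $J$ with
$\omega'\ne0$. For $I\in E$ and some $\gamma,\tau>0$ we require
\begin{equation}\label{kam}
T^q\chi(\varphi,I)=\chi(\varphi+\omega(I),I),\qquad
|e^{ik\omega(I)}-1|\ge\gamma|k|^{-\tau}\quad(k\in\Z\setminus\{0\}).
\end{equation}
A \emph{KAM set} $\cK$ is a finite disjoint union of sets $\chi(\T\times E)$ with
a common period. Rotational circles, islands and island chains are all allowed.
Let $\rho(K)$ be the supremum of $|\cK|$ over KAM sets. The KAM theorem gives
$\rho(K)>0$ for all $0<K<4$, including $K=2$ (Appendix~\ref{aq}).

The next lemma is a version of the classical quasimode
construction~\cite{CdV,Lazutkin,Popov}. It is proved in Appendix~\ref{aq}.

\begin{lemma}\label{lq}
After each family is cut into finitely many smaller ones and $I$ is shifted by a
constant, the following holds. On each family let $I_m=h(m+\alpha)$, with
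$m\in\Z$ and a suitable constant $\alpha$. Let $d_m(z)$ be the distance from $z$
to the circle $\Gamma_m=\chi(\T\times\{I_m\})$. Let $\cM$ be the set of indices,
from all families, with $\dist(I_m,E)\le N^{-1/5}$, so that
$\#\cM=(|\cK|+o(1))N$. There are vectors $u_m$, $m\in\cM$, with these properties.

(i) $V^qu_m=e^{-2\pi if(m)}u_m+O(N^{-\infty})$. On each family $f$ is a smooth
real function on an interval in $[-CN,CN]$ of length at least $cN$, with
\begin{equation}\label{fbounds}
|f^{(k)}|\le C_kN^{1-k}\quad(k\ge0),\qquad |f''|\ge c/N .
\end{equation}
Moreover $2\pi f'(m)=\omega(I_m)+o(1)$ for $m\in\cM$.

(ii) The Gram matrix $\ip{u_m}{u_n}$ is $1+O(1/N)$ in operator norm.

(iii) $|\ip{z}{u_m}|\le C_kL^{-1/2}(1+Ld_m(z))^{-k}$ for every $k$.

(iv) If $\dist(z,\cK)\le N^{-1/4}$, then
$|z\rangle=\sum_m\ip{u_m}{z}u_m+O(1/N)$.

(v) $\langle u_m|\cos\hat x|u_m\rangle$ is the $\varphi$-average of $\cos x$ on
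$\Gamma_m$, up to $O(1/N)$.
\end{lemma}

A band of width $1/L$ around a circle has $\nu$-measure $O(L)$. So (iii) and
Eq.~\eqref{schur} give $\|u_m\|_\infty\le CL^{-1/2}\ln N$ and
\begin{equation}\label{norms}
\|u_m\|_1\le CL^{1/2}\ln N,\qquad
\|u_m\|_4^4\le CL^{-1}\ln^2N,\qquad
\|u_m\|_{4/3}^4\le CL\ln^2N .
\end{equation}
The last two bounds follow by interpolation with $\|u_m\|=1+O(1/N)$.

\section{KAM effect in QKR}

\subsection{Arbitrary kicking strength: area of eigenstates}

Let $\cC$ be the set of cells that meet $\cK$. Since $\cK$ is compact,
$\#\cC=(|\cK|+o(1))N$.

\begin{theorem}\label{t1}
Let $K$ be arbitrary, let $\cK$ be a KAM set, and let $\epsilon>0$. For all large
$N$ and all $\theta$ there is an orthogonal projection $\Pi$ of rank
$(|\cK|+o(1))N$, with $\|\Pi w\|=1-o(1)$ for all but $o(N)$ cells $w\in\cC$, such
that the following holds for every orthonormal eigenbasis of $V$.

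(a) Every eigenstate $\psi$ satisfies
\begin{equation}\label{main}
\cA(\psi)\,\|\Pi\psi\|^4\le N^{1/2+\epsilon}.
\end{equation}
If $\|\Pi\psi\|\ge1/N$, its regular part has
$N^{1/2-\epsilon}\le\cA(\Pi\psi)\le N^{1/2+\epsilon}$.

(b) At least $(|\cK|-o(1))N$ eigenstates have $\cA\le N^{1/2+\epsilon}$.
Consequently $D_{\rm eff}(\ell)\le1$ for all $\ell<\rho(K)$.

(c) For all but $o(N)$ cells $w\in\cC$, both $\cL(w)$ and $\Ao(w)$ lie between
$N^{1/2-\epsilon}$ and $N^{1/2+\epsilon}$.
\end{theorem}

By Eq.~\eqref{main}, an eigenstate with area $N^{D/2}$ has weight at most
$N^{-(D-1)/4+\epsilon}$ on the regular subspace. For $D=2$ this is
$N^{-1/4+\epsilon}$.

The obstacle to the proof is degeneracy, and it is a real one. At $K=0$ the
momentum states $|2Lk\rangle$, $1\le k\le L/2$, all have eigenvalue one. Their
sum is an eigenstate of an integrable system with area $N/2$. The following lemma,
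proved in Appendix~\ref{adeg}, shows that such coincidences involve only a
vanishing fraction of the levels.

\begin{lemma}\label{ldeg}
Let $f$ satisfy Eq.~\eqref{fbounds} on an interval in $[-CN,CN]$. For every
$\sigma>0$ there are $A,\delta>0$ with the following property for large $N$. One
can delete at most $N^{1-\delta}$ integers from the interval so that, for every
real $\mu$, at most $N^\sigma$ of the remaining ones satisfy
$\|f(m)-\mu\|_\Z\le N^{-A}$.
\end{lemma}

We may assume $\epsilon<1$, and we set $\sigma=\epsilon/15$. Apply
Lemma~\ref{ldeg} to each family with exponent $\sigma/2$. Let $\cG\subset\cM$ be
the set of remaining indices, and let $\Pi$ project onto the span of
$\{u_m\}_{m\in\cG}$. If $V^q\psi_j=e^{-2\pi i\mu_j}\psi_j$, Lemma~\ref{lq}(i)
gives $\|f(m)-\mu_j\|_\Z\,|\ip{u_m}{\psi_j}|=O(N^{-\infty})$. Hence there is a
set $R_j\subset\cG$ with
\begin{equation}\label{sparse}
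\#R_j\le N^\sigma,\qquad
\ip{u_m}{\psi_j}=O(N^{-\infty})\quad\text{for }m\in\cG\setminus R_j .
\end{equation}

\begin{proof}[Proof of (a) and (b)]
The counting step is in the spirit of Refs.~\cite{Zelditch,GomesHassell}. Let
$\psi=\psi_j$ and $\beta=\|\Pi\psi\|$. If $\beta<1/N$, then Eq.~\eqref{main}
follows from $\cA\le N$. Otherwise Lemma~\ref{lq}(ii) and Eq.~\eqref{sparse} give
\begin{equation}
\Pi\psi=\sum_{m\in R_j}\ip{u_m}{\psi}u_m+O(\beta/N),\qquad
\sum_{m\in R_j}|\ip{u_m}{\psi}|^2=(1+o(1))\beta^2 .
\end{equation}
So some $m$ has $|\ip{u_m}{\psi}|^2\ge\beta^2N^{-\sigma}/2$. H\"older's
inequality $|\ip{u_m}{\psi}|\le\|u_m\|_{4/3}\|\psi\|_4$ and Eq.~\eqref{norms}
yield
\begin{equation}\label{holder}
\cA(\psi)\beta^4\le CN^{2\sigma}L\ln^2N .
\end{equation}
Since $\ip{u_m}{\Pi\psi}=\ip{u_m}{\psi}$, the same argument bounds $\cA(\Pi\psi)$
by the right-hand side. In the other direction, the triangle and Cauchy-Schwarz
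inequalities give $\|\Pi\psi\|_4\le C\beta N^{\sigma/2}\max_m\|u_m\|_4$. Thus
$\cA(\Pi\psi)\ge cN^{-2\sigma}L/\ln^2N$, which proves (a).

The weights $\|\Pi\psi_j\|^2$ are at most one and sum to $\#\cG$. So at least
$\#\cG-N^{1-\sigma}$ of them exceed $N^{-\sigma}$. For these states
Eq.~\eqref{holder} gives $\cA\le CN^{4\sigma}L\ln^2N$. This proves (b), since
$\epsilon$ and $\cK$ are arbitrary.
\end{proof}

\subsection{Arbitrary kicking strength: length and long-time area}

We first expand a cell $w\in\cC$ in quasimodes. Let $r=N^\sigma/L$ and
$\cM_w=\{m\in\cM:d_m(z_w)\le2r\}$. In $w=\int|z\rangle\ip{z}{w}\,d\nu$, the
region $|z-z_w|>r$ contributes a vector of norm $O(N^{-\sigma/2})$, by
Eq.~\eqref{schur}. By Lemma~\ref{lq}(iii),(iv), the rest lies within $o(1)$ of the
span of $\{u_m\}_{m\in\cM_w}$. Also
$\sum_w\sum_{m\in\cM\setminus\cG}|\ip{u_m}{w}|^2=o(N)$. So, with
$\cG_w=\cG\cap\cM_w$, all but $o(N)$ cells in $\cC$ satisfy
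\begin{equation}\label{expand}
w=\sum_{m\in\cG_w}\ip{u_m}{w}u_m+o(1).
\end{equation}
This proves the statement about $\|\Pi w\|$ in Theorem~\ref{t1}. By
Eq.~\eqref{sandwich}, part (c) needs only a lower bound on $\cL$ and an upper
bound on $\Ao$.

We use the following notion of a \emph{cluster at scale $\kappa$}, where
$\kappa$ is a fixed power of $1/N$. Mark the points $\mu_j$ and $f(m)$,
$m\in\cM$, on $\mathbb R/\Z$, and link any two that are closer than $\kappa$.
There are at most $2N$ points, so each connected cluster has diameter at most
$2N\kappa$. By Lemma~\ref{lq}(i), $u_m$ lies within $O(N^{-\infty})$ of the
spectral subspace of the cluster containing $f(m)$.

\begin{proof}[Lower bound on $\cL$]
Define the norm $[v]=(\sum_j|\ip{\psi_j}{v}|^4)^{1/4}\le\|v\|$, so that
$\cL(w)^{-1}=[w]^4$. Let $\Omega$ be the $N^{-1/4}$-neighborhood of $\cK$, and
take clusters at scale $N^{-5}$. The number $[v]^4$ is at most the sum over
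clusters of the squared weight of $v$ in the cluster. For $z\in\Omega$,
Lemma~\ref{lq}(ii),(iv) therefore gives
\begin{equation}
[z]^4\le C\sum_{\|f(m)-f(n)\|_\Z\le N^{-3}}
|\ip{u_m}{z}|^2|\ip{u_n}{z}|^2+CN^{-4}.
\end{equation}
By Lemma~\ref{lq}(iii), the $\nu$-integral of one term is at most
$CL^{-1}(1+|m-n|/L)^{-3}$. It is $O(N^{-\infty})$ if $m$ and $n$ belong to
different families. Fix $t=n-m\ne0$. The sequence $f(m+t)-f(m)$ is monotone in
$m$, with steps at least $c/N$ and total range at most $C|t|$. So at most $C|t|$
values of $m$ contribute, and
\begin{equation}
\int_\Omega[z]^4d\nu\le\frac CL
\Big(N+\sum_{t\ge1}\frac{t}{(1+t/L)^3}\Big)\le CL .
\end{equation}
For $w\in\cC$, Eq.~\eqref{schur} gives
$[w]\le\int_\Omega|\ip{z}{w}|\,[z]\,d\nu+CN^{-1/8}$. Applying H\"older's
inequality and Eq.~\eqref{schur} once more, we find
\begin{equation}
\sum_{w\in\cC}\cL(w)^{-1}\le CL\ln^4N .
\end{equation}
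Hence $\cL(w)\ge2N^{1/2-\epsilon}$ for all but $o(N)$ cells in $\cC$.
\end{proof}

\begin{proof}[Upper bound on $\Ao$]
Let $\cJ_w$ be the set of $j$ such that $|\ip{\psi_j}{u_m}|\ge N^{-2\sigma}$ for
some $m\in\cG_w$. For $j\notin\cJ_w$, Eq.~\eqref{sparse} gives
\begin{equation}
\Big|\sum_{m\in\cG_w}\ip{\psi_j}{u_m}\ip{u_m}{w}\Big|^2
\le2N^{-3\sigma}\sum_{m\in R_j}|\ip{u_m}{w}|^2+O(N^{-\infty}).
\end{equation}
The right-hand side, summed over all $j$ and $w$, is $O(N^{1-2\sigma})$. Together
with Eq.~\eqref{expand}, this shows that $\sum_{j\in\cJ_w}P_{wj}\ge1/2$ for all
but $o(N)$ cells in $\cC$. Fix such a cell.

The circles $\Gamma_m$ with $m\in\cM_w$ lie in one band of width $O(r)$. By
Lemma~\ref{lq}(iii), the function $\max_{m\in\cM_w}|\ip{z}{u_m}|$ has
$\nu$-integral at most $CN^\sigma L^{1/2}$. By Eq.~\eqref{schur}, the function
$g(w')=\max_{m\in\cM_w}|\ip{w'}{u_m}|$ then satisfies
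$\sum_{w'}g(w')\le CN^\sigma L^{1/2}\ln N$. Let $S$ be the set of cells with
$g\ge N^{-5\sigma}L^{-1/2}$. Then $\#S\le CN^{6\sigma}L\ln N$.

For $m\in\cM_w$, the weight of $u_m$ outside $S$ is at most
$N^{-5\sigma}L^{-1/2}\|u_m\|_1=o(N^{-4\sigma})$. So every $\psi_j$ with
$j\in\cJ_w$ has weight at least $N^{-4\sigma}/2$ on $S$. It follows that
$\sum_{w'\in S}Q_{ww'}\ge N^{-4\sigma}/4$. The Cauchy-Schwarz inequality and
Eq.~\eqref{sandwich} now give
\begin{equation}
\Ao(w)\le16N^{8\sigma}\#S\le CN^{14\sigma}L\ln N\le\tfrac12N^{1/2+\epsilon}.
\end{equation}
This completes the proof of Theorem~\ref{t1}.
\end{proof}

\subsection{Generic kicking strength}

Theorem~\ref{t1} allows a regular quasimode to mix with a degenerate irregular
state of smaller area. Near the center of the main island, such mixing is rare
for almost every $K$.

\begin{theorem}\label{t2}
Fix $\theta$. For almost every $K\in(0,4)$ there are $c,C>0$ such that, for all
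large $N$, at least $cN$ eigenvalues of $V$ are simple and have eigenstates with
\begin{equation}\label{exact}
c\,N^{1/2}(\ln N)^{-2}\le\cA(\psi)\le C\,N^{1/2}(\ln N)^{2}.
\end{equation}
\end{theorem}

The proof varies a parameter, following Hassell~\cite{Hassell}. It uses the next
lemma, proved in Appendix~\ref{agen}.

\begin{lemma}\label{lgen}
For almost every $K\in(0,4)$ and all large $N$ the following holds. If two unit
vectors lie in the spectral subspace of $V$ for one arc of length $N^{-24}$, then
their expectation values of $\cos\hat x$ differ by at most $N^{-2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $K$ as in Lemma~\ref{lgen}, and such that the linearization of $T$ at
$z_0=(\pi,0)$ is an irrational rotation. Let $|z|$ be the distance from $z_0$ in
linear symplectic coordinates in which this rotation is Euclidean. Put
$G=1+\cos x$. The function $G+G\circ T$ vanishes only at $z_0$, where its Hessian
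is positive definite. So there are $c_0,C_0>0$ such that, for all small $r$,
\begin{equation}\label{Gb}
G\le C_0r^2/2\ \text{ on }|z|\le r,\qquad
G+G\circ T\ge c_0r^2\ \text{ outside }|z|\le r .
\end{equation}
Choose $\Lambda>1$ with $c_0\Lambda^2\ge8C_0$, then a small $\delta>0$, and then
a small $r$. Let $\cK$ be the KAM family of period one from Appendix~\ref{aq} in
the annulus $\delta r<|z|<\Lambda r$. It fills the disk
$B=\{|z|\le\Lambda r\}$ up to an area $O(\delta^2r^2)$. Its rescaled chart is
$C^1$-close to polar coordinates, so the average of $G$ over its circles has a
nonvanishing derivative in $I$.

Take clusters at scale $N^{-26}$. We claim that each contains at most one $f(m)$.
If $|I_m-I_n|\ge C_1/N$ with $C_1$ large, then by Lemma~\ref{lq}(v) the normalized
expectation values of $G$ in $u_m$ and $u_n$ differ by at least $1/N$. So
Lemma~\ref{lgen} places them in different clusters. If
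$0<|I_m-I_n|<C_1/N$, then $\|f(m)-f(n)\|_\Z\ge c$ by Lemma~\ref{lq}(i) and
Eq.~\eqref{kam}. This proves the claim.

At least $c_1r^2N$ circles $\Gamma_m$, $m\in\cM$, lie in $|z|\le r$, with $c_1$
independent of $\delta$ and $r$. Suppose the cluster of such an $m$ has a spectral
subspace of dimension at least two. Choose a unit vector $\xi_m$ in it that is
orthogonal to $u_m$. These vectors are mutually orthogonal, and by the claim
$\ip{u_n}{\xi_m}=O(N^{-\infty})$ for all $n\in\cM$.

Lemma~\ref{lgen} applies to both $\xi_m$ and $V\xi_m$. With Egorov's theorem on
the torus~\cite{BDB} it gives
\begin{equation}
\int(G+G\circ T)\,|\ip{z}{\xi_m}|^2d\nu\le2C_0r^2 .
\end{equation}
By Eq.~\eqref{Gb}, at least $3/4$ of the Husimi mass of $\xi_m$ lies in $B$. By
Lemma~\ref{lq}(iv), only $O(1/N)$ lies in $\cK$. Bessel's inequality gives
$\sum_m|\ip{z}{\xi_m}|^2\le2$. Integrating over $B\setminus\cK$, we see that the
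number of vectors $\xi_m$ is at most $4N|B\setminus\cK|\le C\delta^2r^2N$. For
small $\delta$ this is less than $c_1r^2N/2$.

Each remaining $m$ has a one-dimensional cluster, so $u_m$ is within
$O(N^{-\infty})$ of an eigenvector. Equation~\eqref{exact} follows from
Eq.~\eqref{norms} and $\|u_m\|^2\le\|u_m\|_{4/3}\|u_m\|_4$.
\end{proof}

\section{Conclusion}

We have put the regular side of the Wannier-basis picture of Ref.~\cite{YCW} on a
rigorous footing. At every kicking strength, the branch of the sorted area curve
with $D_{\rm eff}\le1$ is at least as wide as the classical KAM fraction. The
length and the long-time area of a typical regular cell share the exponent $1/2$.
For almost every $K\in(0,4)$, a positive fraction of the eigenstates have
dimension exactly one. Theorem~\ref{t1} uses only the smoothness of the kick, so
it holds for any smooth periodic potential.

Two parts of the numerical picture remain unproved. One is that chaotic
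eigenstates have dimension two. The other is the lower bound
$\cA\ge N^{1/2-o(1)}$ for the whole KAM fraction of eigenstates, as opposed to
their regular parts; the null set in Theorem~\ref{t2} may also contain any given
$K$. We have not treated nonresonant Planck constants, where Anderson localization
enters; see Ref.~\cite{ShiWen}.

\appendix
\section{KAM families and quasimodes}\label{aq}

\subsection{Existence of KAM families}

We use the KAM theorem in its Whitney-smooth
form~\cite{Lazutkin,Poschel,PopovTopalov}. Suppose a smooth area-preserving map
agrees at a fixed point, to sufficiently high order, with an integrable map.
Suppose the invariant curves of the latter encircle the point, with a rotation
angle whose derivative in the action is bounded away from zero. Then, for fixed
$0<\delta<\Lambda$ and $r\to0$, a KAM family fills all but $o(r^2)$ of the annulus
$\delta r<|z|<\Lambda r$. After rescaling by $r$, its chart differs from the
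integrable one by $o(1)$ in $C^1$.

With $y=x-\pi$, the standard map reads $y_{n+1}-2y_n+y_{n-1}=-K\sin y_n$. The
origin is elliptic for $0<K<4$, and there are no quadratic terms. For $K\ne2$ the
cubic normal form rotates an orbit of amplitude $a$ by an angle $\omega$ with
$2-2\cos\omega=K(1-a^2/8)+O(a^4)$. So the twist is nonzero. For $K=2$ the
recursion is $y_{n+1}+y_{n-1}=y_n^3/3+O(y_n^5)$, and $T^4$ acts on
$(a,b)=(y_0,y_1)$ as
\begin{equation}
(a,b)\mapsto(a-\tfrac23b^3,\ b+\tfrac23a^3)+O(|a|^5+|b|^5).
\end{equation}
This is, to the same order, the flow of $(a^4+b^4)/6$. Its orbits are closed and
their frequency is proportional to the action. In all cases a high-order Birkhoff
normal form supplies the integrable map. If the linear rotation has finite order
$q$, we use the resonant normal form of $T^q$. Hence $\rho(K)>0$.

\subsection{Proof of Lemma~\ref{lq}}

The function $\omega$ is monotone and avoids $2\pi\mathbb Q$ on $E$, so $E$ is a
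Cantor set. We may thus cut it into finitely many small pieces and shrink $J$
around each. The homotopy class of a $T^q$-invariant circle is fixed by a shear,
so the annulus lifts to the cylinder $\T\times\mathbb R$. On a small piece, $T^q$
maps the lifted KAM circles to their translates by $2\pi j$ in $p$, for one
integer $j$. Put $W=e^{-ijN\hat x}U^q$, and shift $I$ so that
$\chi^*(p\,dx)-I\,d\varphi$ is exact.

The calculus of Fourier integral operators~\cite{CdV,Popov,GS,Zworski} provides an
operator $F$ on $L^2(\T)$ that quantizes $\chi$. It is microlocally unitary near
$\T\times E$ and obeys Egorov's theorem. The action is quantized as
$\hat I=h(-i\partial_\varphi+\alpha)$, with $\alpha$ fixed by the Maslov index.
As for $W$, the principal symbol of $F$ can be taken to be the canonical
half-density with a locally constant phase.

Then $F^*WF$ is an operator of the same kind for the map induced by $T^q$ in the
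chart. Since $E$ has no isolated points, this map agrees with
$(\varphi+\omega(I),I)$ to infinite order on $\T\times E$. Its generating function
is therefore $\varphi I-H(I)-R(\varphi,I)$, where $R$ and $H'-\omega$ are flat
(vanish to infinite order) on $E$. We may assume $H''\ne0$ on $J$. On the Fourier
modes $\mathrm e_m=e^{im\varphi}/\sqrt{2\pi}$ we have
\begin{equation}
F^*WF\,\mathrm e_m=e^{-i[H(I_m)+R(\varphi,I_m)]/h}\,
a(\varphi,I_m;h)\,\mathrm e_m+O(h^\infty).
\end{equation}
Here $a\sim\sum_lh^la_l$, and up to a flat function $a_0$ is a constant $a_*$ of
modulus one.

Flat functions are $O(h^\infty)$ within $2N^{-1/5}$ of $E$. Let $m\in\cM$, expand
a smooth function $b(\varphi)$ in its Fourier series, and apply Taylor's formula
in $I_{m+k}-I_m=hk$. This gives
\begin{equation}
F^*WF(b\,\mathrm e_m)\sim a_*e^{-iH(I_m)/h}\sum_{l\ge0}h^l
(\mathcal D_lb)(\varphi-\omega(I_m))\,\mathrm e_m ,
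\end{equation}
where $\mathcal D_0=1$ and the $\mathcal D_l$ are differential operators in
$\varphi$ with coefficients smooth in $(\varphi,I)$.

We seek $b\sim1+\sum_{l\ge1}h^lb_l(\varphi,I)$ and
$\lambda\sim1+\sum_{l\ge1}h^l\lambda_l(I)$ such that the sum equals $\lambda b$.
At order $l$ the equation is
$b_l(\varphi-\omega)-b_l(\varphi)=\lambda_l+s_l(\varphi)$, with $s_l$ known from
lower orders. Choose $\lambda_l=-\hat s_l(0)$, $\hat b_l(0)=0$, and
\begin{equation}
\hat b_l(k)=\frac{\hat s_l(k)}{e^{-ik\omega}-1}\,
\zeta\big(\gamma^{-2}|k|^{2\tau}|e^{ik\omega}-1|^2\big)\qquad(k\neq0),
\end{equation}
where $\zeta$ is smooth, zero below $1/4$, and one above $1/2$. The
$I$-derivatives of the multiplier grow polynomially in $k$, so $b_l$ is smooth.
Each Fourier coefficient of the residual vanishes near $E$, so the residual is
flat. Take Borel sums of $b$ and $\lambda$. Unitarity gives
$|\lambda(I_m)|=1+O(h^\infty)$.

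Define $u_m=\Sigma F(b(\cdot,I_m)\mathrm e_m)$. Then (i) holds with
\begin{equation}
2\pi f(t)=H(I)/h-\arg\lambda(I)+{\rm const},\qquad I=h(t+\alpha),
\end{equation}
because $\arg\lambda=O(h)$ in every $C^k$. Since $b-1=O(h)$ in every $C^k$,
summing over its Fourier modes shows that the map
$\mathrm e_m\mapsto b\,\mathrm e_m$ is the identity up to $O(h)$ in norm. The
translates of the lifted annulus are disjoint, so $\Sigma$ preserves inner
products of our states up to $O(h^\infty)$. Different families are microlocally
disjoint. This gives (ii), and Egorov's theorem gives (v).

In (iii), points $z$ at a fixed distance from $\chi(\T\times E)$ contribute
$O(h^\infty)$. Otherwise write $z=\chi(\varphi_z,I_z)$ and $v=F^*g_z$. A product
of $k$ pseudodifferential operators whose principal symbols vanish at $z$ sends
$g_z$ to a vector of norm $O(h^{k/2})$. By Egorov's theorem,
\begin{equation}
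\big\|(1+h^{-1/2}|e^{i\varphi}-e^{i\varphi_z}|)\,(\hat I-I_z)^kv\big\|
\le C_kh^{k/2}.
\end{equation}
The Cauchy-Schwarz inequality bounds the $L^1(\T)$ norm of $(\hat I-I_z)^kv$ by
$C_kh^{1/4+k/2}$. Hence
\begin{equation}
|\ip{\mathrm e_m}{v}|\le C_kh^{1/4}(1+h^{-1/2}|I_m-I_z|)^{-k}.
\end{equation}
Convolution with the rapidly decaying Fourier coefficients of $b$ preserves this
bound, which proves (iii). If $\dist(z,\cK)\le N^{-1/4}$, the same bound shows
that only $m\in\cM$ contribute to $g_z=Fv+O(h^\infty)$. So $|z\rangle$ lies within
$O(h)$ of the span of the $u_m$, and (iv) follows from (ii).\qed

\section{Degeneracy of regular quasi-energies}\label{adeg}

We prove Lemma~\ref{ldeg}. Step 1 is the determinant method of Bombieri and
Pila~\cite{BP}. That method alone does not suffice, since $f$ may be close to an
algebraic function, as it is at $K=0$. Steps 2 and 3 show that all large
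degeneracies then come from translates of a single algebraic curve, and Steps
4--6 treat that curve. Notation is local to this appendix.

Assume $\sigma<1$ and put $\eta=\sigma/4$. We may assume that the interval is
longer than $N^{1-\eta}$, since otherwise we delete all of it. Cut it into
$O(N^\eta)$ intervals $Y$ of length comparable to $N^{1-\eta}$, and work on one
of them. For $\mu\in[0,1)$, call $(m,k)\in\Z^2$ a \emph{$\mu$-point} if $m\in Y$
and $|f(m)-\mu-k|\le N^{-A}$. We choose constants $D,B,R,A$ in this order. An
exponent written $O(1)$ depends only on $D$. We will use that a nonzero integer of
size $N^{O(1)}$ has $N^{o(1)}$ divisors.

\emph{Step 1: the $\mu$-points lie on a curve.}
Let $s=(D+1)(D+2)/2$, with $D$ so large that $\eta(s-1)>2(D+1)$. For any $s$
$\mu$-points form the integer determinant $\det(m_i^ak_i^b)_{i,\,a+b\le D}$.
Replacing $k_i$ by $f(m_i)-\mu$ changes it by $O(N^{Ds-A})$. The $l$th derivative
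of $x^a(f(x)-\mu)^b$ is $O(N^{D-l})$. Taking divided differences of the rows, we
bound the new determinant by
\begin{equation}
CN^{Ds}(|Y|/N)^{s(s-1)/2}=O(N^{-s}).
\end{equation}
So for large $A$ all these integer determinants vanish. By Cramer's rule, a
nonzero polynomial in $\Z[x,y]$, of degree at most $D$ and with coefficients of
size $N^{O(1)}$, vanishes at all $\mu$-points. Its irreducible factors also have
coefficients of size $N^{O(1)}$, by Gelfond's inequality.

Call a factor \emph{rich} if it vanishes at $R$ or more $\mu$-points, where
$R>D^2$. The other factors account for at most $DR$ points. A rich factor
involves $y$. It is also irreducible over $\mathbb C$: otherwise its rational
points would lie on two conjugate components, and B\'ezout's theorem would allow
at most $D^2$ of them.

\emph{Step 2: a rich factor follows the whole graph.}
Let $F$ be rich for $\mu$, and put $g(x)=F(x,f(x)-\mu)$. Then
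$|g^{(R)}|\le C_RN^{O(1)-R}$, and $|g|\le N^{O(1)-A}$ at $R$ distinct integers of
$Y$. Lagrange interpolation gives
\begin{equation}\label{small}
|F(x,f(x)-\mu)|\le C_R\big(N^{O(1)+R-A}+N^{O(1)-\eta R}\big)\le N^{-B}
\qquad(x\in Y),
\end{equation}
for any given $B$, once $R$ and then $A$ are large enough.

\emph{Step 3: all rich factors are translates of one.}
If no $\mu$ has a rich factor, there is nothing to delete from $Y$. Otherwise fix
one, $F_0$, rich for $\mu_0$. Let $F$ be rich for $\mu$. The resultant of
$F_0(x,y)$ and $F(x,y+t)$ with respect to $y$ has the form
\begin{equation}
\sum_ir_i(t)x^i=aF_0(x,y)+bF(x,y+t),
\end{equation}
where $r_i\in\Z[t]$ and $a,b\in\Z[x,y,t]$ have bounded degrees and coefficients of
size $N^{O(1)}$. Set $y=f(x)-\mu_0$ and $t=\mu_0-\mu$. By Eq.~\eqref{small} the
right-hand side is at most $N^{O(1)-B}$ on $Y$. Interpolation in $x$ gives
$|r_i(\mu_0-\mu)|\le N^{O(1)-B}$ for all $i$.

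Suppose the $r_i$ had no common complex zero. B\'ezout's identity and Cramer's
rule would express a nonzero integer as $\sum_iv_ir_i$, with $v_i\in\Z[t]$ of
bounded degree and with coefficients of size $N^{O(1)}$. Evaluating at
$\mu_0-\mu$ gives a contradiction for large $B$.

So the resultant vanishes identically in $x$ for some $t_*\in\mathbb C$. The
leading coefficients in $y$ do not depend on $t$, and both polynomials are
irreducible over $\mathbb C$. Hence $F(x,y+t_*)=\kappa F_0(x,y)$ for a constant
$\kappa$. Comparing the two highest powers of $y$ shows that $\kappa$ and $t_*$
are rational. Thus each $\mu$-point $(m,k)$ on $F$ gives a rational point
$(m,k-t_*)$ on $F_0$, where $t_*$ depends only on $F$.

\emph{Step 4: $F_0$ has degree $d\ge2$ in $y$.}
We use the following bound of Browning and Heath-Brown (Theorem 1 of
Ref.~\cite{BHB}, in the form of Lemma 6 of Ref.~\cite{CD}). An irreducible
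polynomial in $\Z[x,y]$ has
\begin{equation}
O\big(\max(X_1,X_2)^{\varepsilon}\exp(\ln X_1\ln X_2/\ln Z)\big)
\end{equation}
integer zeros with $|x|\le X_1$ and $|y|\le X_2$. Here $Z$ is the largest value of
$X_1^{e_1}X_2^{e_2}$ over its monomials $x^{e_1}y^{e_2}$, and the implied constant
depends only on the degree and on $\varepsilon>0$.

As in Ref.~\cite{CD}, let $a(x)$ be the leading coefficient of $F_0$ in $y$, and
pass to the monic irreducible polynomial $a^{d-1}F_0(x,y/a)$. If $a(m)\ne0$, a
rational root of $F_0(m,\cdot)$ gives an integer root of this polynomial, of size
at most $X_2=N^{O(1)}$. With $X_1=CN$ and $Z\ge X_2^2$, we find that
$F_0(m,\cdot)$ has a rational root for at most $N^{1/2+o(1)}$ values of $m$.
Delete these. By Step 3, no $\mu$-point on any rich factor remains.

\emph{Step 5: $F_0=Q(x)y-P(x)$ with $Q$ nonconstant.}
Here $P$ and $Q$ are coprime over $\mathbb Q$, so $\gcd(P(n),Q(n))$ divides a
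fixed nonzero integer $\Delta$ of size $N^{O(1)}$. If $m$ and $n$ come from
$\mu$-points on the same $F$, then $Q(m)Q(n)\neq0$, and $P(m)/Q(m)-P(n)/Q(n)$ is
an integer by Step 3. The two fractions have the same reduced denominator, so
$Q(n)$ divides $\Delta Q(m)$. This leaves $N^{o(1)}$ values of $n$ for each $F$,
and nothing needs to be deleted.

\emph{Step 6: $F_0$ is the graph of a polynomial.}
Write the polynomial as $P(x)/M$ plus a constant. Here $P\in\Z[x]$, $P(0)=0$, and
the positive integer $M\le N^{O(1)}$ shares no prime with all the coefficients of
$P$. By Eqs.~\eqref{small} and \eqref{fbounds}, the second difference of $P/M$ at
an integer inside $Y$ is nonzero and $O(1/N)$. It is a multiple of $1/M$, so
$M\ge cN$. By Step 3, the $\mu$-points on one $F$ satisfy $P(m)\equiv P_*$
modulo $M$, for one integer $P_*$.

Delete all $m$ with $\gcd(P'(m),M)>N^\eta$. We count them with a Vandermonde
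argument, as in the theory of polynomial congruences~\cite{KS}. Let $g>N^\eta$
divide $M$, and suppose that $g$ divides $P'(m_i)$ for distinct $m_1,\dots,m_D$.
By Cramer's rule, $g$ divides each coefficient of $P'$ multiplied by
$\prod_{i<j}(m_i-m_j)$. Hence $g$ divides $D!\prod_{i<j}(m_i-m_j)$, and the $m_i$
span a length of at least $cN^{\eta/D^2}$. Summing over $g$, we have deleted at
most $|Y|N^{-\eta/D^2+o(1)}$ integers.

Now fix a divisor $g\le N^\eta$ of $M$, and count the solutions of
$P(m)\equiv P_*$ with $\gcd(P'(m),M)=g$. Let $p^a$ and $p^b$ be the exact powers
of a prime $p$ in $M$ and $g$. If $2b<a$, Hensel's lemma makes each solution
congruent modulo $p^{a-b}$ to one of the at most $D$ $p$-adic roots of $P-P_*$.
This leaves at most $Dp^b$ residues modulo $p^a$. If $2b\ge a$, there are at most
$p^a\le p^{2b}$ residues.

The product of the factors $D$ over the primes dividing $M$ is $N^{o(1)}$, by the
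divisor bound. So there are at most $g^2N^{o(1)}$ residues modulo $M$. Each occurs
$O(1)$ times in $Y$, since $M\ge cN$. Summing over $g$, each rich factor keeps at
most $N^{2\eta+o(1)}$ $\mu$-points.

Finally we sum over the $O(N^\eta)$ intervals. We have deleted at most
$N^{1/2+\eta+o(1)}+N^{1-\eta/D^2+o(1)}$ integers, chosen independently of $\mu$.
For each $\mu$, at most $N^{3\eta+o(1)}\le N^\sigma$ solutions remain.\qed

\section{Level clusters at generic kicking strength}\label{agen}

We prove Lemma~\ref{lgen}. Put $s=N^{-12}$, and cover $[0,4]$ by $O(N^3)$
intervals $Y$ of length $N^{-3}$. We have $\partial_KV=-iV\cos\hat x/h$, and the
spectrum at the center of $Y$ has a gap of length at least $2\pi/N$. So there is a
phase $\zeta$ such that $R=(1-\zeta V)^{-1}$ has norm at most $N$ within distance
$s$ of $Y$. The Cayley transform $B=i(2R-1)$ is Hermitian, and
\begin{equation}
B'=-\frac2hR^*\cos\hat x\,R,\qquad \|B'\|\le CN^3,\qquad\|B''\|\le CN^5 .
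\end{equation}
Let $S_k(K)$ be the sum of the $k$ largest eigenvalues of $B$, and put
\begin{equation}
\delta_k(K)=S_k(K+s)+S_k(K-s)-2S_k(K).
\end{equation}
By Ky Fan's principle, $S_k$ is the maximum of $\tr(B\Pi_k)$ over orthogonal
projections $\Pi_k$ of rank $k$. Using the maximizer at $K$ as a test projection
at $K\pm s$ gives $\delta_k\ge-CN^6s^2$. Also $S_k$ is Lipschitz with constant
$CN^4$, and the integral of $\delta_k$ over $Y$ telescopes to boundary terms of
size $CN^4s^2$. Together these give
\begin{equation}\label{tv}
\int_Y|\delta_k|\,dK\le CN^4s^2 .
\end{equation}

Suppose the conclusion of the lemma fails at $K\in Y$. Then the spectral subspace
of some arc of length $s^2$ contains unit vectors $v_\pm$ whose expectation values
of $\cos\hat x$ differ by more than $N^{-2}$. On this subspace $R$ and $B$ are
scalars up to $O(N^2s^2)$, and the scalar for $R$ has modulus at least $1/2$. With
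a suitable labeling, therefore,
\begin{equation}
\langle v_+|B'|v_+\rangle-\langle v_-|B'|v_-\rangle\ge c/N .
\end{equation}
Let $\Pi_{k-1}$ project onto the $k-1$ eigenvectors of $B(K)$ lying above this
subspace. Use $\Pi_{k-1}+|v_\pm\rangle\langle v_\pm|$ as test projections at
$K\pm s$. This gives $\delta_k(K)\ge cs/N-CN^6s^2\ge cs/2N$.

By Eq.~\eqref{tv}, for given $k$ and $Y$ such $K$ lie in a set of measure
$O(N^5s)$. Summing over $k$ and $Y$ gives $O(N^9s)=O(N^{-3})$. The Borel-Cantelli
lemma completes the proof.\qed

\end{document}
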